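\documentclass[aps,prc,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\sG}{\mathsf G}
\newcommand{\sL}{\mathsf L}
\newcommand{\sX}{\mathsf X}
\newcommand{\sN}{\mathsf N}
\newcommand{\su}{\mathsf u}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\nord}[1]{\,{:}#1{:}\,}

\begin{document}

\title{Thermal response of superfluid fermions with a positive third-order dynamical kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed response theory for superfluid fermions at finite temperature is derived. Its dynamical kernel is exact through third order in the residual interaction and has positive spectral weight at any coupling. The known two-phonon factorization of the four-quasiparticle propagator is three times too large in leading order, and we show that no positive mixture of two-phonon, one-phonon, and free terms is correct in the next order. This obstruction is removed by combining the phonon energies and amplitudes instead of the propagators. The new kernel is given in closed form for all sixteen blocks and is then dressed self-consistently by three-phonon configurations. The resulting nonlinear equation contains no inverse norm matrix. It has exactly one solution with positive spectral weight, and its iteration converges at any coupling, with a rate bounded independently of temperature. Every iterate obeys detailed balance. With mean-field static input, the Goldstone modes stay at zero energy. With correlated static input, the response itself is exact through third order, and the error bound grows only polynomially with the inverse temperature.
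\end{abstract}

\maketitle

\section{Introduction}

The strength functions of hot open-shell nuclei set the capture and decay rates in stellar matter, and the underlying correlation functions describe collective motion in any paired fermionic system. Their gross features follow from the finite-temperature quasiparticle random phase approximation (FT-QRPA) \cite{Sommermann,Ring}. Fragmentation and damping require the dynamical kernel of the two-quasiparticle ($2q$) equation of motion (EOM) \cite{SchuckReview}, which is a four-quasiparticle ($4q$) propagator between two interaction vertices. Factorizing this propagator into $2q$ ones leads to the quasiparticle-vibration coupling (qPVC) \cite{LS,LZ}.

Bhattacharjee and Litvinova \cite{BL} extended this program to thermal superfluids. They derived the $4\times4$ block EOM and a kernel made of products of two correlated $2q$ propagators, the ``cc'' kernel, and proposed solving the closed equation by iteration. To our knowledge, this remains the most complete formulation \cite{Review}. It leaves three problems. First, the sum of all factorizations counts the uncorrelated $4q$ propagator three times. Overcounting of this kind is familiar \cite{NFT,DS}, and the usual remedy, a subtraction, introduces negative residues. Second, the equation contains the inverse of a singular norm matrix. Third, neither the existence of a solution nor the convergence of the iteration is established.

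Related questions have been treated in other settings. At zero temperature, the algebraic diagrammatic construction (ADC) gives a Hermitian third-order polarization propagator for normal systems \cite{ADC}. Its superfluid counterpart has recently been expanded to third order, with the resummation left open \cite{Gorkov}. The Faddeev RPA joins phonons without overcounting in the three-line self-energy \cite{FRPA}. The two-phonon theory of Ref.~\cite{BD} points to a four-line resummation of the Faddeev-Yakubovsky type but does not perform it. At finite temperature, the thermal quasiparticle-phonon model couples one- and two-phonon states and respects detailed balance \cite{DV}. Positivity can also be obtained by completing sets of diagrams to squares \cite{PSD}.

In this work, we solve the three problems for an arbitrary two-body interaction in a finite basis. We borrow the projection method \cite{Mori}, its use for preserving conservation laws \cite{GW}, and the ADC idea of approximating amplitudes and a Hermitian matrix. From classical mode-coupling theory, we take the postponement of the factorization \cite{Szamel} and the iteration within positive-definite functions \cite{MCT}. The new results are the obstruction to additive factorizations, the thermal $4q$ kernel that avoids it, and a closed quantum equation with explicit convergence and error bounds.

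\section{Theory}

\subsection{Response in the quasiparticle formalism: the EOM without an inverse norm}

We consider $m$ fermionic modes at temperature $T=1/\beta>0$. The Hamiltonian has one- and two-body parts and includes the chemical potential. Let $\alpha_\mu$ and $E_\mu$ be the quasiparticles and energies of a self-consistent thermal Hartree-Fock-Bogoliubov (HFB) solution. We use labels $a=\pm1,\dots,\pm m$, with $\bar a=-a$, and set
\begin{equation}
\xi_\mu=\alpha^\dagger_\mu,\qquad \xi_{\bar\mu}=\alpha_\mu,\qquad
\varepsilon_{\pm\mu}=\pm E_\mu,\qquad
g_a=\langle\xi_a^\dagger\xi_a\rangle_0=\frac1{1+e^{-\beta\varepsilon_a}} .
\end{equation}
Up to a constant, the Hamiltonian reads
\begin{equation}
H=H_0+\lambda V,\qquad H_0=\sum_\mu E_\mu\alpha_\mu^\dagger\alpha_\mu,\qquad
V=\frac1{4!}\sum_{abcd}v_{abcd}\nord{\xi_a\xi_b\xi_c\xi_d}.
\end{equation}
The colons remove all self-contractions in the thermal state $\langle\cdots\rangle_0$ of $H_0$, and the HFB equations ensure that no bilinear term is left over. The antisymmetric tensor $v$ collects the usual matrix elements $H^{40}$, $H^{31}$, $H^{22}$ and their conjugates. The parameter $\lambda\in[0,1]$ counts orders at fixed $H_0$. Its physical value is one.

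Let $\Lambda^k$ be the space of antisymmetric tensors of rank $k$, and $P$ the orthogonal projector onto it. To $x\in\Lambda^k$ we assign the operator
\begin{equation}
\hat x=\frac1{\sqrt{k!}}\sum x_{a_1\dots a_k}\nord{\xi_{a_1}\cdots\xi_{a_k}}.
\end{equation}
The space $\Lambda^2$ contains all the pair operators $\alpha^\dagger\alpha^\dagger$, $\alpha\alpha$, and $\alpha^\dagger\alpha$. A matrix on $\Lambda^2$ therefore comprises the sixteen blocks of Ref.~\cite{BL}. We write $\varepsilon^{(k)}$ for the diagonal matrix $\varepsilon_{a_1}+\dots+\varepsilon_{a_k}$, and $\Omega_0=\varepsilon^{(2)}$. For $y\in\Lambda^2$, Wick's theorem gives (Appendix~\ref{appA})
\begin{equation}
[H,\hat y]=\widehat{Ay}+\lambda\widehat{Fy},\qquad A=\Omega_0+\lambda\cV N_0 .
\label{comm}
\end{equation}
Here $N_0$ is diagonal with entries $g_a+g_b-1$, and
\begin{equation}
\cV_{ab,cd}=\tfrac12v_{ab\bar d\bar c},\qquad
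Fy=\frac2{\sqrt3}\,P\Bigl[\sum_av_{cde\bar a}\,y_{ab}\Bigr]\in\Lambda^4 .
\end{equation}

The operators form a Hilbert space with the Kubo product
\begin{equation}
(O|O')=\int_0^\beta d\tau\,\langle O^\dagger(\tau)O'\rangle,\qquad
O^\dagger(\tau)=e^{\tau H}O^\dagger e^{-\tau H},
\end{equation}
where the average is the exact thermal one. The Liouvillian $\cL=[H,\,\cdot\,]$ is Hermitian in this product, and $(O|\cL O')=\langle[O^\dagger,O']\rangle$. With the maps $X_kx=\hat x-\langle\hat x\rangle$, we define
\begin{equation}
x^\dagger D_k(\tau)x'=\langle(X_kx)^\dagger(\tau)\,X_kx'\rangle,\qquad
C_{kl}(z)=X_k^\dagger(z-\cL)^{-1}X_l .
\end{equation}
Throughout, $0\le\tau\le\beta$ and $\Delta=\operatorname{Im}z>0$. A term $e^{-\tau\omega}$ of $D_k$ corresponds to the term $\kappa(\omega)/(z-\omega)$ of $C_{kk}$, where
\begin{equation}
\kappa(\omega)=\int_0^\beta d\tau\,e^{-\tau\omega}=\frac{1-e^{-\beta\omega}}{\omega}>0 .
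\label{kappa}
\end{equation}
The static susceptibility is $\chi=X_2^\dagger X_2>0$, and the norm matrix is $N=X_2^\dagger\cL X_2$. The response function is $R=zC_{22}-\chi$, or
\begin{equation}
y^\dagger R(z)y=\sum_{if}(p_i-p_f)\frac{|\langle f|\hat y|i\rangle|^2}{z-E_f+E_i},
\end{equation}
with the Gibbs weights $p_i$.

Every conserved one-body operator, such as the particle number, is a null vector of the exact $N$. We therefore invert $\chi$ instead. Put $S=\chi^{-1}$ and $Q=1-X_2SX_2^\dagger$. Block inversion of $z-\cL$ gives $C_{22}=\chi[z\chi-N-M]^{-1}\chi$ \cite{Mori}, and hence
\begin{equation}
R(z)=[N+M(z)]\,\bigl\{z-S[N+M(z)]\bigr\}^{-1}.
\label{EOM}
\end{equation}
The exact dynamical kernel is $M_{\rm ex}=X_2^\dagger\cL Q(z-Q\cL Q)^{-1}Q\cL X_2$. By Eq.~(\ref{comm}), $Q\cL X_2=\lambda QX_4F$. The Schur complement formula then yields
\begin{equation}
M_{\rm ex}=\lambda^2F^\dagger\bigl[C_{44}-C_{42}C_{22}^{-1}C_{24}\bigr]F
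=\lambda^2F^\dagger C_{44}F+O(\lambda^4).
\label{Mex}
\end{equation}
The last step uses two facts at $\lambda=0$: Wick-ordered operators of different rank are orthogonal, so that $C_{42}=O(\lambda)$, and $C_{22}$ is invertible. A third-order kernel thus requires the $4q$ propagator to first order. Until Sec.~\ref{blocked}, all remainders refer to fixed $T$ and $z$.

\subsection{Static input and FT-QRPA phonons}

The free pair propagator is $D_0(\tau)=(g\otimes g)\,e^{-\tau\Omega_0}$. Its susceptibility $\chi_0=\kappa(\Omega_0)\,g\otimes g$ is strictly positive and satisfies $\chi_0\Omega_0=N_0$. The FT-QRPA is Eq.~(\ref{EOM}) with $M=0$ and
\begin{equation}
N=N_0,\qquad S=\chi_0^{-1}+\lambda\cV,\qquad SN=A .
\label{QRPA}
\end{equation}
We assume that the HFB solution is stable, so that this $S$ is positive semidefinite at $\lambda=1$. It is then positive definite for $\lambda<1$.

The phonons inside the kernel must have finite amplitudes. Let $\Pi$ project onto the null space of $1+\chi_0^{1/2}\cV\chi_0^{1/2}$, which contains the spurious modes, if there are any. We define
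\begin{equation}
s=1+\lambda\chi_0^{1/2}\cV\chi_0^{1/2}+\lambda^2\Pi>0,\qquad
\Omega=s^{1/2}\Omega_0s^{1/2},\qquad Z=s^{-1/2}\chi_0^{1/2}.
\end{equation}
The term $\lambda^2\Pi$ pins the spurious modes on internal lines only. For $\Pi=0$, the Hermitian matrix $\Omega$ is similar to $A$, and its eigenvalues are the FT-QRPA frequencies. The phonon propagator is
\begin{equation}
D(\tau)=Z^\dagger\,\frac{e^{-\tau\Omega}}{\kappa(\Omega)}\,Z=D_2(\tau)+O(\lambda^2),
\label{D}
\end{equation}
where the second equality is verified in Appendix~\ref{appA}.

\subsection{The dynamical kernel}

\subsubsection{Additive factorizations}

We regard $\Lambda^4$ as a subspace of $\Lambda^2\otimes\Lambda^2$. The four operators at each time can be paired in three ways, and the pairs can be connected in two ways. The cc kernel of Ref.~\cite{BL}, with its type (a) and type (b) terms, is the sum of these eighteen factorizations. In our notation, it replaces $D_4$ by $3P(D_2\otimes D_2)P$. The exact expansion, derived in Appendix~\ref{appA}, is
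\begin{equation}
D_4=P\bigl[\,3\,D\otimes D-2\,D_0\otimes D_0\bigr]P+O(\lambda^2).
\label{cluster}
\end{equation}
The cc kernel is therefore three times the exact one in second order. Dividing it by three repairs that order but leaves only one third of the third-order term.

No other positive choice of weights succeeds. Consider the general additive form
\begin{equation}
P\bigl[c_2\,D\otimes D+c_1\,D\otimes D_0+c_0\,D_0\otimes D_0\bigr]P,
\label{additive}
\end{equation}
which includes the one-phonon qPVC term. Take four modes of energy $E>0$ and
\begin{equation}
V=v_0\sum_{\mu<\nu}\nord{\alpha_\mu^\dagger\alpha_\mu\alpha^\dagger_\nu\alpha_\nu}
\label{model}
\end{equation}
with a small $v_0>0$. Each pair $\alpha^\dagger_\mu\alpha^\dagger_\nu$ is a phonon of energy $2E+w$, where $w=\lambda v_0\tanh(\beta E/2)$. For the configuration $\alpha_1^\dagger\alpha_2^\dagger\alpha_3^\dagger\alpha_4^\dagger$, the three terms of Eq.~(\ref{additive}) have their poles at $4E+2w$, $4E+w$, and $4E$. If the residues are nonnegative, the centroid cannot exceed $4E+2w$. However, this operator connects only the empty and the full state, and their exact energy difference is $4E+6w$.

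Thus an additive $4q$ propagator cannot be both positive and correct to first order, even with $\lambda$-dependent weights. In particular, Eq.~(\ref{cluster}) itself has a negative residue at $4E$.

\subsubsection{The positive kernel}

By Eqs.~(\ref{kappa}) and (\ref{D}), the product $D\otimes D$ corresponds to $U^\dagger(z-\Omega^+)^{-1}U$ in the frequency domain, with
\begin{gather}
\Omega^+=\Omega\otimes1+1\otimes\Omega,\qquad
U=\sqrt{f(\Omega\otimes1,1\otimes\Omega)}\;(Z\otimes Z),\\
f(\omega,\omega')=\frac{\kappa(\omega+\omega')}{\kappa(\omega)\kappa(\omega')}
=\frac{\omega\omega'\,[1+n_B(\omega)+n_B(\omega')]}{\omega+\omega'} .
\end{gather}
Here $n_B$ is the Bose function, and $f$ is smooth and positive for all real arguments. At $\lambda=0$, we have $\Omega^+=\varepsilon^{(4)}$ and $U=U_0=[\kappa(\varepsilon^{(4)})\,g^{\otimes4}]^{1/2}$. Both matrices commute with $P$.

We now apply the weights of Eq.~(\ref{cluster}) to the energy matrix and to the amplitude separately. On $\Lambda^4$, let
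\begin{equation}
\Omega_4=P\bigl[3\Omega^+-2\varepsilon^{(4)}\bigr]P,\qquad
Y=P\bigl[3U-2U_0\bigr]P,\qquad W=\lambda YF .
\label{Y}
\end{equation}
Equivalently, $\Omega_4=\varepsilon^{(4)}+\sum_{i<j}(\Omega-\Omega_0)_{ij}$, so the phonon interaction acts in all six pairs of lines. The new kernel is
\begin{equation}
M_0(z)=W^\dagger(z-\Omega_4)^{-1}W .
\label{M0}
\end{equation}
It has the following properties.

\emph{(K1) At any coupling, its poles are real and its residues are positive semidefinite. Its intermediate states are exactly the Pauli-allowed $4q$ configurations.} This holds because $\Omega_4$ is a Hermitian matrix on $\Lambda^4$.

\emph{(K2) It is exact through third order:}
\begin{equation}
Y^\dagger(z-\Omega_4)^{-1}Y=C_{44}(z)+O(\lambda^2),\qquad M_0=M_{\rm ex}+O(\lambda^4).
\label{K2}
\end{equation}
To show this, put $r=(z-\varepsilon^{(4)})^{-1}$, $\delta U=U-U_0$, and $\delta\Omega=\Omega^+-\varepsilon^{(4)}$. Since $r$ and $U_0$ commute with $P$,
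\begin{equation}
Y^\dagger(z-\Omega_4)^{-1}Y=P\bigl[U_0rU_0+3\bigl(\delta U^\dagger rU_0+U_0r\,\delta U+U_0r\,\delta\Omega\,rU_0\bigr)\bigr]P+O(\lambda^2).
\end{equation}
Through first order, this equals $P[3U^\dagger(z-\Omega^+)^{-1}U-2U_0rU_0]P$, the frequency form of the right-hand side of Eq.~(\ref{cluster}). At the nonzero Matsubara frequencies $z=i\nu$, the two forms of any propagator are related by $zC(z)=\int_0^\beta(1-e^{i\nu\tau})D(\tau)\,d\tau$. Equation~(\ref{cluster}) therefore implies that the zeroth- and first-order Taylor coefficients agree with those of $C_{44}$ at infinitely many points. The coefficients are rational in $z$, so they agree everywhere. Equation~(\ref{Mex}) gives the second part of Eq.~(\ref{K2}).

\emph{(K3) It retains independent phonons with unit weight, to all orders in their internal interaction.} More precisely, suppose that the modes form two groups and that $v$ vanishes unless its four indices lie in one group. Then $\Omega_4=\Omega^+$ and $Y=U$ on the configurations with one pair from each group.

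Indeed, pairs $x$ and $x'$ from the two groups are embedded isometrically as $\sqrt6P(x\otimes x')$. This vector is $(x\otimes x'+x'\otimes x)/\sqrt6$ plus terms in which both pairs are mixed. The matrices $\delta U$ and $\delta\Omega$ vanish on the mixed terms and commute with the exchange of the two pairs. Hence
\begin{equation}
3P\,\delta U\,\sqrt6P(x\otimes x')=\sqrt6P\,\delta U\,(x\otimes x'),
\end{equation}
and likewise for $\delta\Omega$, which proves (K3). If one group is noninteracting, we recover the $2q\otimes$phonon propagator of the qPVC. In the model (\ref{model}), $\Omega_4$ gives the exact energy $4E+6w$.

\subsection{The closed equation and its solution}
\label{closed}

The decay of the $4q$ configurations is included by factorizing the six-quasiparticle ($6q$) propagator into three dressed phonons. The vertex $B:\Lambda^4\to\Lambda^6$ is
\begin{equation}
Bx=\frac{2\sqrt{30}}3\,P\Bigl[\sum_a\theta_{cde,a}\,v_{cde\bar a}\,x_{abb'b''}\Bigr],\qquad
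\theta_{cde,a}=\sqrt{g_cg_dg_eg_a}+\sqrt{g_{\bar c}g_{\bar d}g_{\bar e}g_{\bar a}} .
\label{B}
\end{equation}
Without $\theta$, this is the rank-six part of $[V,\hat x]$. The factor $\theta$ is the vertex factor of thermo field dynamics \cite{TFD}. On the energy shell $\varepsilon_a=\varepsilon_c+\varepsilon_d+\varepsilon_e$, one has $\theta^2=g_cg_dg_e/g_a$, which is the ratio of the free squared Kubo norms of the $6q$ and $4q$ operators. Thus $\lambda B$ is, on shell, the leading coupling between the orthonormalized operators, and each golden-rule process is counted once.

For a static input $S\ge0$, set $\sigma=(\chi_0^{1/2}S\chi_0^{1/2})^{1/2}\chi_0^{-1/2}$, so that $\sigma^\dagger\sigma=S$. We supplement Eq.~(\ref{EOM}) by
\begin{align}
M(z)&=W^\dagger\bigl[z-\Omega_4-\Sigma(z)\bigr]^{-1}W,\label{c1}\\
\Sigma(t)&=\lambda^2B^\dagger\bigl[\Phi(t)\otimes\Phi(t)\otimes\Phi(t)\bigr]B,\label{c2}\\
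\Phi(z)&=\bigl[1+\sigma R(z)\sigma^\dagger\bigr]/z.\label{c3}
\end{align}
Time and frequency functions are related by $\Phi(z)=-i\int_0^\infty e^{izt}\Phi(t)\,dt$. A solution is called \emph{positive} if $\Phi(t)=\int e^{-i\omega t}\phi(d\omega)$ for a positive matrix measure $\phi$ of total weight $1$. The exact response has this property. With the input (\ref{QRPA}) and (\ref{Y}), the system is determined by the bare Hamiltonian and $T$ alone.

Let $R_0$ be the response for $\Sigma=0$, and let $R_j$ be obtained by inserting $R_{j-1}$ into Eq.~(\ref{c3}). In (R1) and (R2) below, the input may be any $S\ge0$, any Hermitian $N$ and $\Omega_4$, and any $W$, with the conjugation parities of Appendix~\ref{appB}. Statements (R2)--(R4) hold for every iterate and for the limit.

\emph{(R1) There is exactly one positive solution $R$, and}
\begin{equation}
\bigl|y^\dagger[R_j(z)-R(z)]y\bigr|\le\frac{4\,m_1(y)}{|z|\,\Delta}\,
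\exp\Bigl(-\frac{2j\Delta}{\Delta+2e\gamma}\Bigr),\qquad \gamma=2\sqrt{10}\,\lambda\|v\| .
\label{rate}
\end{equation}
Here $m_1(y)=y^\dagger(NSN+W^\dagger W)y$, and $\|v\|$ is the operator norm of $v$ as a map from one index to three. This norm is invariant under Bogoliubov transformations, so $\gamma$ does not depend on $T$. No smallness of the coupling is needed. The proof is given in Appendix~\ref{appC}.

\emph{(R2) The response has no complex poles, the strength is nonnegative and obeys detailed balance, and the energy-weighted sum is $m_1(y)$.} For the proof, we introduce the following matrices on $\Lambda^2\oplus\Lambda^4$:
\begin{equation}
\sL=\begin{pmatrix}\sigma N\sigma^\dagger&\sigma W^\dagger\\ W\sigma^\dagger&\Omega_4\end{pmatrix},\qquad
\sG(z)=\bigl[z-\sL-0\oplus\Sigma(z)\bigr]^{-1},\qquad
\su=\begin{pmatrix}\sigma N\\ W\end{pmatrix}.
\label{G}
\end{equation}
With $K=N+M$, Eqs.~(\ref{EOM}) and (\ref{c3}) give $\Phi=(z-\sigma K\sigma^\dagger)^{-1}$, which is the upper left block of $\sG$. They also give $zR=K+K\sigma^\dagger\Phi\sigma K$. By block inversion, the latter identity becomes
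\begin{equation}
zR(z)=N+\su^\dagger\sG(z)\su=N+\int\frac{\rho(d\omega)}{z-\omega}.
\label{spec}
\end{equation}
Appendix~\ref{appC} shows that $\sG$ has a positive spectral measure of total weight $1$. Hence $\rho\ge0$, and its total weight is $\su^\dagger\su=NSN+W^\dagger W$. For $\omega\ne0$, the strength function of $\hat y$ is
\begin{equation}
I_y(d\omega)=\frac{y^\dagger\rho(d\omega)y}{\omega(1-e^{-\beta\omega})}\ge0 .
\end{equation}
By Appendix~\ref{appB}, replacing $\hat y$ with $\hat y^\dagger$ reflects the numerator in $\omega$. The strength of $\hat y^\dagger$ at $-\omega$ is therefore $e^{-\beta\omega}$ times that of $\hat y$ at $\omega$, which is detailed balance.

\emph{(R3) For the input (\ref{QRPA}) and (\ref{Y}), a one-body symmetry generator $\hat q$ excites only a zero-energy pole: $R(z)q=N_0q/z$.} Indeed, $[H,\hat q]=0$ and Eq.~(\ref{comm}) imply $SN_0q=0$ and $Fq=0$. Then $\su q=0$ in Eq.~(\ref{spec}). Similarly, any probe with $Fy=0$ keeps the Thouless sum rule $m_1(y)=y^\dagger N_0Ay=\langle[\hat y^\dagger,[H,\hat y]]\rangle_0$. The dynamical kernel leaves $S$ unchanged, so the subtraction of Ref.~\cite{Tselyaev} is not needed.

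\emph{(R4) For the input (\ref{Y}), $M=M_{\rm ex}+O(\lambda^4)$. If $S$ and $N$ are exact through third order, so is $R$.} Since $\|\Sigma(z)\|\le\lambda^2\|B\|^2/\Delta$ and $W=O(\lambda)$, we have $M-M_0=O(\lambda^4)$. The claims follow from (K2) and the smooth dependence of Eq.~(\ref{EOM}) on $S$, $N$, and $M$.

\subsection{Thermally blocked pairs}
\label{blocked}

For a pair $\alpha^\dagger_\mu\alpha_\nu$ with $E_\mu,E_\nu\gg T$, the susceptibility $\chi_0$ is exponentially small. The remainder in Eq.~(\ref{Mex}) contains its inverse, so (R4) gives poor control at low temperature. The remedy is to keep the overlap of the $2q$ and $4q$ operators. Define
\begin{equation}
\sX=(X_2,\lambda X_4),\qquad \Gamma=\sX^\dagger\sX,\qquad \sN=\sX^\dagger\cL\sX ,
\end{equation}
with blocks labeled by the ranks $2$ and $4$. We approximate these static matrices by $\Gamma'$ and $\sN'$. The $22$, $24$, and $42$ blocks are replaced by their third-degree Taylor polynomials in $\lambda$, which are finite Wick sums. The $44$ blocks are replaced by $\lambda^2Y^\dagger Y$ and $\lambda^2Y^\dagger\Omega_4Y$.

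In fixed energy units and for $\lambda>0$, let $\tG=\Gamma'_++\lambda^4$, where $\Gamma'_+$ is the positive part of $\Gamma'$. The input of the closed equation is now taken to be
\begin{equation}
S=\tG_{22}^{-1},\qquad N=\sN'_{22},\qquad
W\to\Xi^\dagger\sN'\begin{pmatrix}1\\0\end{pmatrix},\qquad
\Omega_4\to\Xi^\dagger\sN'\Xi,
\label{lowT}
\end{equation}
where
\begin{equation}
\Xi=\begin{pmatrix}-S\tG_{24}\\1\end{pmatrix}\bigl(\tG_{44}-\tG_{42}S\tG_{24}\bigr)^{-1/2}.
\end{equation}
Statements (R1) and (R2) apply without change. In addition, Appendix~\ref{appD} proves the following.

\emph{(R5) For the input (\ref{lowT}), $\beta\ge1$, and $\lambda\beta\|\cV\|\le1/2$,}
\begin{equation}
\|R(z)-R_{\rm ex}(z)\|\le\lambda^4\,p(\beta,|z|,1/\Delta).
\label{R5}
\end{equation}
The coefficients of the polynomial $p$ depend only on $m$ and on upper bounds for $E_\mu$ and $|v_{abcd}|$. No inverse occupation factor or level spacing enters.

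\section{Summary and outlook}

We have constructed a dynamical kernel for thermal superfluids that is built from FT-QRPA phonons, respects the Pauli principle, has positive residues, and is exact through third order. The cc kernel of Ref.~\cite{BL} deviates from the exact one in second order, and no positive reweighting of its factorized terms reaches the third. Dressing the new kernel with three phonons gives a closed equation with a unique positive solution. The iteration converges geometrically at any smearing width and any coupling, and each step preserves positivity and detailed balance.

The results have definite limits. The accuracy statements are asymptotic in $\lambda$ and do not ensure a small error at $\lambda=1$. The three-phonon term is an approximation, and no fourth-order accuracy is claimed. Exact Goldstone modes are proved for the FT-QRPA static input, whereas third-order accuracy of the full response needs correlated input. We have not obtained both in one scheme. The kernel acts on a space of the size met in second QRPA, and no numerical implementation is reported here. The natural next step is to apply it to weak-interaction rates across the pairing transition, where Eq.~(\ref{rate}) supplies a stopping criterion.

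\appendix

\section{Commutators and first-order contractions}
\label{appA}

The elementary commutator is $[V,\xi_a]=\frac16\sum v_{cde\bar a}\nord{\xi_c\xi_d\xi_e}$. For $x\in\Lambda^k$, the Leibniz rule shows that the rank-$(k+2)$ part of $[V,\hat x]$ has the tensor
\begin{equation}
\frac k6\sqrt{(k+1)(k+2)}\;P\Bigl[\sum_av_{cde\bar a}\,x_{ab\dots}\Bigr].
\label{top}
\end{equation}
This gives $F$ for $k=2$ and the prefactor of Eq.~(\ref{B}) for $k=4$.

Put $b_{ab}=\nord{\xi_a\xi_b}/\sqrt2$. There are six ways to divide the legs of $V$ into an ordered couple of pairs. Under such a division, $V$ acts as $\sum\cV_{ab,cd}\,b_{ab}b^\dagger_{cd}$. The double contractions in $[V,\hat y]$ therefore give the tensor $\cV N_0y$, because $\langle[b^\dagger_{cd},\hat y]\rangle_0=(N_0y)_{cd}$. The uncontracted terms cancel. This proves Eq.~(\ref{comm}).

The first-order term of $x^\dagger D_k(\tau)x'$ is
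\begin{equation}
-\lambda\int_0^\beta d\tau'\,\langle\mathcal T\,V(\tau')\,\hat x^\dagger(\tau)\,\hat x'(0)\rangle_0 ,
\end{equation}
since the subtracted product of mean values is $O(\lambda^2)$. There are no self-contractions, and both external operators have $k$ legs. Consequently, $V$ shares exactly two lines with each of them. For $k=2$, this gives the periodic convolution $\lambda D^{(1)}=-\lambda D_0*\cV D_0$.

To compare with Eq.~(\ref{D}), note that $(Z^\dagger Z)^{-1}=\chi_0^{-1}+\lambda\cV+O(\lambda^2)$ and $Z^\dagger\Omega Z=N_0$. The Fourier coefficients of $D$ are $Z^\dagger Z$ for $\nu=0$, and
\begin{equation}
Z^\dagger\Omega(\Omega-i\nu)^{-1}Z=N_0\bigl[(Z^\dagger Z)^{-1}N_0-i\nu\bigr]^{-1}
\end{equation}
for $\nu\neq0$. Their first-order terms are the Fourier coefficients of $-\lambda D_0*\cV D_0$, as required.

For $k=4$, the two legs attached to $V$ can be chosen in six ways on each side. By antisymmetry, all $36$ choices contribute equally. The normalization of $\hat x$ and $\hat x'$ supplies $1/24$, and each of the two pair contractions supplies a factor $2$ relative to $D^{(1)}$ or $D_0$. Hence
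\begin{equation}
D_4=P\bigl[D_0\otimes D_0+6\lambda\,D^{(1)}\otimes D_0\bigr]P+O(\lambda^2).
\end{equation}
The exchange of the two pairs acts trivially on $\Lambda^4$, so this is Eq.~(\ref{cluster}). The same counting assigns the weight $18\cdot4/24=3$ to the cc sum.

\section{Symmetry relations}
\label{appB}

The antiunitary involution $(Jx)_{a_1\dots a_k}=x^*_{\bar a_k\dots\bar a_1}$ satisfies $\widehat{Jx}=\hat x^\dagger$. Call a matrix $O$ even or odd if $JOJ=\pm O$. The parities required in Sec.~\ref{closed} are that $S$ be even and that $N$, $W$, and $\Omega_4$ be odd.

Hermitian conjugation reverses the sign of $\cL$ and conjugates the Kubo product. Thus $\chi$, $\chi_0$, and $\Gamma$ are even, while $N$, $N_0$, $\Omega_0$, $\sN$, and the maps (\ref{top}) are odd. The relation $v^*_{abcd}=v_{\bar d\bar c\bar b\bar a}$ makes $\cV$ Hermitian and even. It follows that $s$ and $Z$ are even and $\Omega$ is odd.

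On $\Lambda^4$ and $\Lambda^6$, $J$ coincides with its action on each pair separately. Since $\kappa(-\omega)=e^{\beta\omega}\kappa(\omega)$, we have $f(-\omega,-\omega')=f(\omega,\omega')$. Therefore $Y$ is even, and $W$ and $\Omega_4$ are odd. The matrices (\ref{lowT}) inherit the required parities from $\Gamma$ and $\sN$. The vertex $B$ is odd, because $\theta$ is real and unchanged when all its labels are barred.

Now $\sL$ and $\su$ are odd. If $\Phi(t)$ is even, so is $\Sigma(t)$, which means $J\Sigma(z)J=-\Sigma(-z^*)$. Then $J\sG(z)J=-\sG(-z^*)$, and the next $\Phi(t)$ is even. The same holds for the starting point $\Sigma=0$. By induction and passage to the limit, $J\rho(d\omega)J=\rho(-d\omega)$, as used in (R2).

\section{Existence, uniqueness, and convergence}
\label{appC}

Let $\mathcal P$ be the class of matrix functions $\int e^{-i\omega t}\phi(d\omega)$ with $\phi\ge0$ of total weight $1$. Their norm is at most one for all $t$. We use the matrix Nevanlinna theorem \cite{GT}. If $G(z)$ is analytic for $\Delta>0$, $\operatorname{Im}G\le0$, and $i\Delta\,G(i\Delta)\to1$ as $\Delta\to\infty$, then $G(t)$ belongs to $\mathcal P$.

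Let $\Phi\in\mathcal P$. The function $\Phi(t)^{\otimes3}$ has a positive spectral measure, namely the image of $\phi\otimes\phi\otimes\phi$ under addition of the frequencies. Hence $\operatorname{Im}\Sigma(z)\le0$ and $\|\Sigma(z)\|\le\lambda^2\|B\|^2/\Delta$. The matrix inverted in Eq.~(\ref{G}) has imaginary part at least $\Delta$, so $\sG$ satisfies the conditions of the theorem. Thus $\sG(t)$ and its upper left block are in $\mathcal P$, and the iteration maps $\mathcal P$ into itself. Equation~(\ref{EOM}) is well defined, because $\det(z-SK)=\det(z-\sigma K\sigma^\dagger)\neq0$.

Next we bound $B$. As a map from one index to three, $\theta v=d_1vd_1'+d_2vd_2'$ with positive diagonal matrices that satisfy $d_1^2+d_2^2\le1$ and $d_1'^2+d_2'^2=1$. The Cauchy-Schwarz inequality gives $\|\theta v\|\le\|v\|$. Therefore $3\lambda^2\|B\|^2\le40\lambda^2\|v\|^2=\gamma^2$. For $\Phi,\Phi'\in\mathcal P$, telescoping the triple product yields
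\begin{equation}
\|\Sigma(t)-\Sigma'(t)\|\le\gamma^2\|\Phi(t)-\Phi'(t)\| .
\end{equation}
In the time domain, the identity $\sG-\sG'=\sG\,[0\oplus(\Sigma-\Sigma')]\,\sG'$ is a convolution of three factors, of which the outer two have norm at most one. For $t\ge0$, this gives
\begin{equation}
\|\sG(t)-\sG'(t)\|\le\gamma^2\int_0^t(t-t')\,\|\Phi(t')-\Phi'(t')\|\,dt' .
\label{volterra}
\end{equation}
Starting from the trivial bound $2$, induction shows that for all $l\ge j$
\begin{equation}
\|\sG_l(t)-\sG_j(t)\|\le\frac{2(\gamma t)^{2j}}{(2j)!}.
\label{fact}
\end{equation}
The iterates thus converge uniformly on bounded time intervals. The limit is continuous and positive definite and equals $1$ at $t=0$, so it lies in $\mathcal P$ by Bochner's theorem. By Eq.~(\ref{volterra}), it is a fixed point. The difference of two fixed points in $\mathcal P$ obeys the bound (\ref{fact}) for every $j$, and so vanishes.

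Finally, $(\gamma t)^{2j}/(2j)!\le e^{e\gamma t-2j}$. Together with the trivial bound, this gives
\begin{equation}
\|\sG_j(t)-\sG(t)\|\le2e^{\eta(e\gamma t-2j)},\qquad 0\le\eta\le1 .
\end{equation}
Choose $\eta=\Delta/(\Delta+2e\gamma)$, so that $\eta e\gamma\le\Delta/2$. Integration against $e^{-\Delta t}$ yields $\|\sG_j(z)-\sG(z)\|\le(4/\Delta)e^{-2j\eta}$. Equation~(\ref{spec}) and $\|\su y\|^2=m_1(y)$ then give Eq.~(\ref{rate}).

\section{Error bound at low temperature}
\label{appD}

We write $O_\beta(\lambda^n)$ for a quantity bounded by $\lambda^n$ times a polynomial of the kind described in (R5).

\emph{Static matrices.} Each $\lambda$ derivative of a thermal average or Kubo product inserts one $V$ and one imaginary-time integration. By H\"older's inequality for traces, these derivatives are $O_\beta(1)$. The Taylor remainders in the $22$, $24$, and $42$ blocks are therefore $O_\beta(\lambda^4)$.

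The large-$z$ expansion of the rational identities proved in (K2) shows that $Y^\dagger Y$ and $Y^\dagger\Omega_4Y$ agree with $X_4^\dagger X_4$ and $X_4^\dagger\cL X_4$ through first order. It remains to bound their second $\lambda$ derivatives. Since $\chi_0\le\beta$, we have $1/2\le s\le5/2$. Thus $Z$, $\Omega$, and their derivatives are $O_\beta(1)$, and the spectrum of $\Omega$ lies in a fixed interval.

The inequalities $1/(1+x)\le(1-e^{-x})/x\le1$ for $x>0$ give $f\le(1+\beta|\omega|)(1+\beta|\omega'|)/\beta$. The $n$th derivative of $\ln\kappa$ is, up to a sign, a cumulant of a distribution on $[0,\beta]$, and is bounded by a constant times $\beta^n$. All derivatives of $\sqrt f$ are hence polynomially bounded. We multiply $\sqrt f$ by a fixed smooth cutoff, write it as a Fourier integral, and differentiate $e^{it\Omega}\otimes e^{it'\Omega}$ by Duhamel's formula. This shows that the first two derivatives of $U$, and thus of $Y$, are $O_\beta(1)$.

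Consequently, $\Gamma'-\Gamma$ and $\sN'-\sN$ are $O_\beta(\lambda^4)$. Since $\Gamma\ge0$, the negative part of $\Gamma'$ is also $O_\beta(\lambda^4)$. Using $\tG\ge\lambda^4$, we conclude that
\begin{equation}
\tG-\Gamma=O_\beta(\lambda^4),\qquad \|\tG^{-1/2}\|\le\lambda^{-2},\qquad
\|\sX\tG^{-1/2}\|=O_\beta(1).
\label{Gbounds}
\end{equation}

\emph{Undressed response.} For a unit vector $y$ and $r_0=(z-\Omega_0)^{-1}$, take the trial vector $x=(x_2,x_4)=O_\beta(1)$ with
\begin{equation}
x_2=r_0y+\lambda r_0\cV N_0r_0y,\qquad x_4=(z-\varepsilon^{(4)})^{-1}Fr_0y .
\end{equation}
By Eq.~(\ref{comm}), the residual $\varrho=X_2y-(z-\cL)\sX x$ has Kubo norm $O_\beta(\lambda^2)$. For any Hermitian $L$ and vectors $h,h',\psi,\psi'$, one has
\begin{equation}
h'^\dagger(z-L)^{-1}h=h'^\dagger\psi+\psi'^\dagger h-\psi'^\dagger(z-L)\psi+r'^\dagger(z-L)^{-1}r,
\label{stat}
\end{equation}
where $r=h-(z-L)\psi$ and $r'=h'-(z^*-L)\psi'$. We apply this identity to two sets,
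\begin{equation}
(L,h,\psi)=(\cL,\;X_2y,\;\sX x)\quad\text{and}\quad
\bigl(\tG^{-1/2}\sN'\tG^{-1/2},\;\tG^{1/2}(y,0),\;\tG^{1/2}x\bigr).
\end{equation}
The primed vectors are built in the same way from $y'$ and $z^*$. For the first set, the left-hand side is $y'^\dagger C_{22}y$.

For the second set, the columns of $\tG^{1/2}\bigl[\binom{\sigma^\dagger}{0},\Xi\bigr]$ form an orthonormal basis. In this basis, $L$ is the matrix $\sL$ of Eq.~(\ref{G}) with the input (\ref{lowT}), and $h=((\sigma^\dagger)^{-1}y,0)$. By Eq.~(\ref{c3}), the left-hand side is then $y'^\dagger(R_0+S^{-1})y/z$.

The first three terms on the right of Eq.~(\ref{stat}) involve only matrix elements of $(\Gamma,\sN)$ or $(\tG,\sN')$ between vectors of size $O_\beta(1)$. They agree up to $O_\beta(\lambda^4)$. The residual of the second set is
\begin{equation}
\tG^{-1/2}\bigl[\tG(y,0)-(z\tG-\sN')x\bigr]=\tG^{-1/2}\bigl[\sX^\dagger\varrho+O_\beta(\lambda^4)\bigr]=O_\beta(\lambda^2)
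\end{equation}
by Eq.~(\ref{Gbounds}). The last term of Eq.~(\ref{stat}) is thus $O_\beta(\lambda^4)$ for both sets. Since $S^{-1}=\chi+O_\beta(\lambda^4)$, we obtain $R_0-R_{\rm ex}=O_\beta(\lambda^4)$.

\emph{Dressing.} Let $\sG_0=(z-\sL)^{-1}$. The lower block of $\sG_0h$ is $\Xi^\dagger\tG x+O_\beta(\lambda^2)$. Here $\Xi^\dagger\tG(x_2,0)=0$ and
\begin{equation}
\|\Xi^\dagger\tG(0,x_4)\|\le\|\tG_{44}\|^{1/2}\|x_4\|=O_\beta(\lambda).
\end{equation}
The same holds for the primed vectors. The self-energy acts only on the lower block and is $O_\beta(\lambda^2)$. From $\sG-\sG_0=\sG_0\Sigma\sG_0+\sG_0\Sigma\sG\Sigma\sG_0$, it follows that $R-R_0=O_\beta(\lambda^4)$. This proves Eq.~(\ref{R5}).

\begin{thebibliography}{99}
\bibitem{Sommermann} H. M. Sommermann, Ann. Phys. (N.Y.) \textbf{151}, 163 (1983).
\bibitem{Ring} P. Ring, L. M. Robledo, J. L. Egido, and M. Faber, Nucl. Phys. A \textbf{419}, 261 (1984).
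\bibitem{SchuckReview} P. Schuck \emph{et al.}, Phys. Rep. \textbf{929}, 1 (2021), arXiv:2009.00591.
\bibitem{LS} E. Litvinova and P. Schuck, Phys. Rev. C \textbf{100}, 064320 (2019).
\bibitem{LZ} E. Litvinova and Y. Zhang, Phys. Rev. C \textbf{106}, 064316 (2022).
\bibitem{BL} S. Bhattacharjee and E. Litvinova, \emph{Response of superfluid fermions at finite temperature}, arXiv:2412.20751.
\bibitem{Review} \emph{Recent advancements in the strongly coupled many-body theory for nuclear spectral computation}, arXiv:2512.23644.
\bibitem{NFT} P. F. Bortignon, R. A. Broglia, D. R. Bes, and R. Liotta, Phys. Rep. \textbf{30}, 305 (1977).
\bibitem{DS} P. Danielewicz and P. Schuck, Nucl. Phys. A \textbf{567}, 78 (1994).
\bibitem{ADC} J. Schirmer, Phys. Rev. A \textbf{26}, 2395 (1982); A. B. Trofimov, G. Stelter, and J. Schirmer, J. Chem. Phys. \textbf{111}, 9982 (1999).
\bibitem{Gorkov} \emph{Perturbative expansion of Gorkov's polarization propagator}, arXiv:2612.29637.
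\bibitem{FRPA} C. Barbieri and W. H. Dickhoff, Phys. Rev. C \textbf{63}, 034313 (2001).
\bibitem{BD} C. Barbieri and W. H. Dickhoff, Phys. Rev. C \textbf{68}, 014311 (2003), arXiv:nucl-th/0212025.
\bibitem{DV} A. A. Dzhioev and A. I. Vdovin, Phys. Part. Nucl. \textbf{53}, 885 (2022), arXiv:2612.22706.
\bibitem{PSD} G. Stefanucci, Y. Pavlyukh, A.-M. Uimonen, and R. van Leeuwen, Phys. Rev. B \textbf{90}, 115134 (2014); M. Hyrk\"as, D. Karlsson, and R. van Leeuwen, J. Phys. A \textbf{55}, 335301 (2022).
\bibitem{Mori} H. Mori, Prog. Theor. Phys. \textbf{33}, 423 (1965).
\bibitem{GW} W. G\"otze and P. W\"olfle, Phys. Rev. B \textbf{6}, 1226 (1972).
\bibitem{Szamel} G. Szamel, Phys. Rev. Lett. \textbf{90}, 228301 (2003).
\bibitem{MCT} R. Haussmann, Z. Phys. B \textbf{79}, 143 (1990); T. Franosch and Th. Voigtmann, J. Stat. Phys. \textbf{109}, 237 (2002); S. Lang, R. Schilling, and T. Franosch, arXiv:1401.1420.
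\bibitem{TFD} Y. Takahashi and H. Umezawa, Collect. Phenom. \textbf{2}, 55 (1975).
\bibitem{Tselyaev} V. I. Tselyaev, Phys. Rev. C \textbf{88}, 054301 (2013).
\bibitem{GT} F. Gesztesy and E. Tsekanovskii, Math. Nachr. \textbf{218}, 61 (2000).
\end{thebibliography}

\end{document}
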